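# Exit and entry sets of the area preserving Hénon map, and monotonicity of the flux between them

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every parameter beyond the saddle–centre bifurcation, we construct an exit set and an entry set of the area preserving Hénon map which together cover the complement of a compact convex zone. The boundaries of these sets contain arcs of the invariant manifolds of the saddle, and the symmetry lines converge to the outer branches at a sharp exponential rate. Our main result is that the area leaving the zone at each iteration is an analytic function of the parameter with strictly positive derivative. This proves a numerical observation of Meiss on the whole parameter range. The proof rests on a comparison principle for the Fourier transforms of the two symmetric homoclinic orbits.

## 1. Introduction

Transport in an open conservative system raises two questions: through which regions do orbits arrive and leave, and how much area passes at each iteration? We treat both for the quadratic Hénon map [9],
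$$(x,y)\mapsto(-y+\mu x+x^2,\;x).\tag{1}$$

Its bounded orbits lie in a box [3]. For $-2<\mu<2$, Petrisor [13] located an exit set and an entry set in the quadrant beyond the saddle, and showed that the outer branch of the unstable manifold is an increasing $C^1$ graph and a uniform limit of symmetry lines. The inner branches meet for all parameters [2], and their geometry was studied by Fontich [4]. They bound the resonance zone, whose flux is a difference of actions [11]. Meiss [12] stated that this zone contains all bounded orbits. He also computed the flux and observed that it grows smoothly and monotonically with the parameter [12, §6]. Near the bifurcation the splitting of the manifolds is exponentially small, and precise asymptotics are known [1, 7, 8]. These results are perturbative, and we know of no proof of Meiss's observation.

In this paper we take any $\mu\ne2$. We sharpen the description of the unstable manifold in [13] (Propositions 2.1 and 2.2), and obtain exit and entry sets that leave uncovered only a convex zone (Theorem 3.1). We then prove that **the flux through this zone has strictly positive derivative with respect to $|\mu-2|$** (Theorem 4.1).

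This derivative is proportional to the difference of the sums of two homoclinic sequences. The difference is extremely small near the bifurcation, so we do not estimate it. Instead we show that both sequences are mixtures of binomial distributions, and compare them by an iteration that preserves the order of Fourier transforms.

## 2. Invariant manifolds and symmetry lines

Put $\varepsilon=|\mu-2|$ and $\tau=2+\varepsilon=\lambda+\lambda^{-1}$, with $\lambda>1$. The substitution $(x,y)\mapsto(x_h-x,x_h-y)$, where $x_h=\max(2-\mu,0)$, turns (1) into
$$H(x,y)=(P(x)-y,\;x),\qquad P(x)=\tau x-x^2 .$$
The saddle is now the origin, and the branches studied in [13] lie in the negative quadrant. Orbits $(v_n,v_{n-1})$ correspond to solutions of
$$(\varepsilon-\Delta)v=v^2,\qquad (\Delta v)_n=v_{n+1}-2v_n+v_{n-1}.\tag{2}$$
Products of sequences are always pointwise. A summable solution satisfies
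$$\sum v_n^2=\varepsilon\sum v_n.\tag{3}$$
The map is reversed by the involutions $R(x,y)=(y,x)$ and $J(x,y)=(x,P(x)-y)$, and $H=R\circ J$.

We use the classical parametrization $(V(t),V(t/\lambda))$ of the unstable manifold [5], where
$$V(\lambda t)+V(t/\lambda)=P(V(t)),\qquad V(t)=\sum_{k\ge1}\gamma_kt^k,\qquad\gamma_1=1 .$$
For $k\ge2$ one has $(\lambda^k+\lambda^{-k}-\tau)\gamma_k=-\sum_{0<i<k}\gamma_i\gamma_{k-i}$. A Catalan majorant gives local convergence. The functional equation then shows that $V$ is entire in $t$ and jointly analytic in $(t,\varepsilon)$. The $\gamma_k$ alternate in sign, so $V'\ge1$ on $(-\infty,0]$.

**Proposition 2.1.** *The derivative $V'$ has a first positive zero $t_*$. Put $x_*=V(t_*)$ and define $G$ on $(-\infty,x_*]$ by $G(V(t))=V(t/\lambda)$, $t\le t_*$. Then $G^{(k)}>0$ on $(-\infty,x_*)$ for every $k\ge1$. The function $\Psi=P-G$ is strictly concave, satisfies $\Psi\circ G=\mathrm{id}$, and attains its maximum $x_*$ at $c=G(x_*)\in(0,x_*)$.*

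*Proof.* Allow $t_*=\infty$ for the moment. We have $G'>0$, $G'(0)=1/\lambda$ and $\Psi\circ G=\mathrm{id}$, and the iterates $G^n(x)$ tend to $0$. Differentiating $\Psi\circ G=\mathrm{id}$ twice gives $G''=(2+G''\circ G)(G')^3$. Hence, for $k\ge2$,
$$G^{(k)}=Q_k+(G')^{k+1}\,G^{(k)}\circ G,$$
where $Q_k$ is a nonzero polynomial with nonnegative coefficients in $G^{(j)}$ and $G^{(j)}\circ G$, $1\le j<k$. Iterate this relation. The remainder $((G^n)')^{k+1}G^{(k)}\circ G^n$ tends to $0$, so $G^{(k)}>0$ by induction on $k$.

Suppose $t_*=\infty$. For $t>0$ we have $P(V(t))>0$, so $V$ increases to a finite limit, which must be $\varepsilon$. Then $G(\varepsilon-)=\varepsilon$, and convexity gives $\ell=G'(\varepsilon-)\in(1,\infty]$. Letting $x\to\varepsilon$ in $P'(G(x))=G'(G(x))+1/G'(x)$ gives $2-\varepsilon=\ell+1/\ell$, which is impossible.

Finally, $\Psi(V(t))=V(\lambda t)$ gives $\Psi'(c)=0$ and $\Psi(c)=x_*$. ∎

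The graph of $G$ is an arc of the unstable manifold. Its $J$-image, the graph of $\Psi$, is an arc of the stable manifold.

**Proposition 2.2.** *The arc of symmetry line $H^n\{(x,x):x\le0\}$ is the graph of a function $G_n$ on $(-\infty,0]$. There is $C=C(\varepsilon)>0$ such that*
$$C^{-1}\lambda^{-2n}\le\sup_{x\le0}|G_n(x)-G(x)|\le\lambda^{2-2n},\qquad n\ge1 .$$

*Proof.* For $u\ge0$ put $g(u)=-G(-u)$, $g_n(u)=-G_n(-u)$ and $\bar P(u)=\tau u+u^2$. As in [13], the arcs are given by $g_0=\mathrm{id}$ and $g_{n+1}=(\bar P-g_n)^{-1}$.

Inductively $0<g_n'\le r_n\le1$, where $r_0=1$ and $r_{n+1}=1/(\tau-r_n)$. Solving this recursion gives
$$r_1\cdots r_n=\frac{\lambda+1}{\lambda^{n+1}+\lambda^{-n}}\le2\lambda^{-n}.$$
The function $g=(\bar P-g)^{-1}$ is concave, so $g'\le1/\lambda$, and therefore $g'\le1/(\lambda+2g)$.

Put $e_n=g_n-g$. Then $g_{n+1}(u)=g\big(u+e_n(g_{n+1}(u))\big)$, so $e_n\ge0$ and
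$$g'(2u)\,e_n(g_{n+1}(u))\le e_{n+1}(u)\le g'(u)\,e_n(g_{n+1}(u)).\tag{4}$$
The right inequality gives $e_n(u)\le\lambda^{-n}r_1\cdots r_nu\le2\lambda^{-2n}u$. Moreover $g_{n+1}\le g_1\le g+\frac12$, because $(\bar P-\mathrm{id})(u+\frac12)\ge\bar P(u)$. Using (4) once more,
$$e_{n+1}\le2\lambda^{-2n}\,\frac{g+1/2}{\lambda+2g}\le\lambda^{-2n}.$$

For the lower bound, apply the left inequality $n$ times to $e_n(1)$. The successive arguments $u_j$ lie between $g^j(1)\ge\mathrm{const}\cdot\lambda^{-j}$ and $(\tau-1)^{-j}$. Hence $\prod_{j<n}g'(2u_j)$ and $e_0(u_n)\ge(1-1/\lambda)u_n$ are each at least a positive constant times $\lambda^{-n}$. ∎

## 3. The exit and entry sets

We first determine how the two manifolds meet. The tool, which is also the basis of Section 4, is the family of binomial distributions
$$B_k(n)=2^{-k}\binom{k}{\lfloor k/2\rfloor+n},\qquad k\ge0,\ n\in\mathbb Z .$$
Write $\hat u(\theta)=\sum u_ne^{in\theta}$. If $u=\sum\alpha_kB_k$ with real summable coefficients, then
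$$\hat u=f_0+e^{i\theta/2}f_1,\qquad f_j(\theta)=\sum_{k\equiv j\ (2)}\alpha_k\cos^k(\theta/2).\tag{5}$$
Thus $u$ determines the coefficients $\alpha_k=\alpha_k(u)$. It is symmetric about $0$ exactly when $f_1=0$, and about $1/2$ exactly when $f_0=0$. Let $\mathcal C$ be the cone of such $u$ with all $\alpha_k\ge0$. Since $(\Delta+4)B_k=4B_{k+2}$,
$$(\sigma-\Delta)^{-1}B_k=\sum_{j\ge0}\frac{4^j}{(\sigma+4)^{j+1}}B_{k+2j},\qquad\sigma>0.\tag{6}$$

**Proposition 3.1.** *One has $B_kB_l=\sum_{j\le\min(k,l)}\pi_jB_j$, with $\pi_j\ge0$ and $\sum\pi_j\le1$.*

For $k\equiv l\pmod 2$, the identity below is the classical one behind Bailey's lemma; see [6].

*Proof.* Put $\beta_{p,q}(n)=1/((p+n)!(q-n)!)$, where $1/m!=0$ for $m<0$. If $q-p\in\{0,1\}$, this sequence is zero or a positive multiple of $B_{p+q}$. Let $\delta=q-p$ and $\delta'=s-r$, with $0\le\delta\le\delta'\le1$. For $-r\le n\le q$, Vandermonde's formula gives
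$$\binom{p+s}{s-n}=\sum_{i=0}^{\delta'-\delta}\sum_j\binom{q-n}{j-n}\binom{r+n}{s-j-i}.$$
Dividing by $(q-n)!(r+n)!$,
$$(p+s)!\,\beta_{p,q}(n)\beta_{r,s}(n)=\sum_{i=0}^{\delta'-\delta}\sum_j\frac{\beta_{j+i-\delta',\,j}(n)}{(q-j)!\,(s-j-i)!}.$$
For all other $n$ both sides vanish. Hence $B_kB_l$ is a nonnegative combination of the $B_j$. Their supports increase strictly with $j$, so only $j\le\min(k,l)$ occur. Summing over $n$ gives $\sum\pi_j\le1$. ∎

For $x,y\in(0,x_*]$ define $v=v[x,y]$ by $v_{-n}=G^n(x)$ and $v_{1+n}=G^n(y)$, $n\ge0$. With $\delta_j$ the unit sequence at $j$,
$$(\varepsilon-\Delta)v=v^2+D_0\delta_0+D_1\delta_1,\qquad D_0=\Psi(x)-y,\quad D_1=\Psi(y)-x.\tag{7}$$

**Proposition 3.2.** *If $x\ge y$ and $D_0\ge D_1\ge0$, then $v[x,y]\in\mathcal C$.*

*Proof.* Put $\|u\|_r=\sum|\alpha_k(u)|r^k$, and fix $\rho>1$ by $\rho^4=1+\varepsilon/4$. Proposition 3.1 gives $\|uu'\|_{\rho^2}\le\|u\|_\rho\|u'\|_\rho$.

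For $k\ge1$, the sequence $\lambda^{-kn}\mathbf 1_{n\ge1}$ equals $(\sigma-\Delta)^{-1}(\delta_1-\lambda^{-k}\delta_0)$, with $\sigma=\lambda^k+\lambda^{-k}-2\ge\varepsilon$. Here $\delta_0=B_0$ and $\delta_1=2B_1-B_0$. By (6), these sequences and their reflections about $1/2$ have uniformly bounded $\rho$-norms. Expand both tails of $v$ by the entire series $V$. It follows that $v[x,y]$ is continuous in $(x,y)$ for the $\rho$-norm, and has norm $O(x+y)$.

Write $D=D_0\delta_0+D_1\delta_1=(D_0-D_1)B_0+2D_1B_1$. By (6) and (7),
$$(\varepsilon+4)\rho^{2k}\alpha_k(v)=\sum_{l\le k,\ l\equiv k\ (2)}\rho^{2l}\alpha_l(v^2+D).\tag{8}$$
The right side is continuous in $(x,y)$, uniformly in $k$.

Assume $x>y$, and consider $v[sx,sy]$ for $0<s<1$. By strict concavity of $\Psi$, the corresponding quantities $D_1/s$ and $(D_0-D_1)/s$ decrease strictly with $s$. They are nonnegative at $s=1$, hence positive before.

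For small $s$ we have $\|v^2\|_{\rho^2}=O(s^2)$, so (8) gives $v\in\mathcal C$. Whenever $v\in\mathcal C$, the right side of (8) is at least $\min(D_0-D_1,2D_1)>0$ for all $k$. So the set of $s\in(0,1)$ with $v\in\mathcal C$ is nonempty, open and closed. Now let $s\to1$.

If $x=y$, the even coefficients vanish by symmetry, and the same argument applies to the odd ones. ∎

**Proposition 3.3.** *If $c<y<x_*$ and $\Psi(y)>y$, then $\Psi(\Psi(y))<y$.*

*Proof.* Put $x=\Psi(y)$, so that $D_1=0$, and suppose $D_0\ge0$. Then $v=v[x,y]\in\mathcal C$. Since $v_0>v_1>c\ge v_{-1}$, this sequence is symmetric about neither $0$ nor $1/2$. By (5), $f=\hat v$ does not vanish on $(0,\pi)$ and satisfies
$$0<\arg f(\theta)<\theta/2,\qquad0<\theta<\pi.\tag{9}$$

Take the Fourier transform of (7) at $-\theta_1$, multiply by $\theta_1f(\theta_1)$, and integrate over $(-\pi,\pi)$. The integrand on the left is odd, so
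$$0=\frac1{2\pi}\iint\theta_1f(\theta_1)f(\theta_2)f(\theta_3)\,d\theta_1d\theta_2+D_0\int_{-\pi}^{\pi}\theta f(\theta)\,d\theta,$$
where $\theta_i\in(-\pi,\pi)$ and $\theta_1+\theta_2+\theta_3\in\{0,\pm2\pi\}$. By symmetry we may replace the factor $\theta_1$ by $(\theta_1+\theta_2+\theta_3)/3$. This gives
$$0=\frac13\,\mathrm{Im}\iint_{\theta_1+\theta_2+\theta_3=2\pi}f(\theta_1)f(\theta_2)f(\theta_3)\,d\theta_1d\theta_2+D_0\int_0^\pi\theta\,\mathrm{Im}f\,d\theta .$$
In the double integral all $\theta_i$ lie in $(0,\pi)$, so by (9) the product has argument in $(0,\pi)$. The first term is therefore positive and the second nonnegative, a contradiction. ∎

Letting $y\downarrow c$ gives $\Psi(x_*)\le G(x_*)$. The strictly concave functions $\Psi-G$ and $\Psi-\mathrm{id}$ vanish at $0$ with positive slope. They therefore have unique positive zeros $a$ and $b$ respectively, and
$$a':=G(a)=\Psi(a)\le c<b<a\le x_* .$$
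Also $b>\varepsilon$, because $P(b)=b+G(b)<2b$. We obtain two homoclinic solutions of (2),
$$v^{\rm on}=v[a,a'],\qquad v^{\rm off}=v[b,b].$$
They are symmetric about $0$ and $1/2$ respectively, and both lie in $\mathcal C$ by Proposition 3.2.

Define the *zone*, the *exit set* and the *entry set* by
$$Z=\{0\le x\le a,\ G(x)\le y\le\Psi(x)\},$$
$$E=\{x\le a,\ y>\Psi(x)\}\cup\{x>a,\ y\ge P(x)/2\},\qquad F=J(E).$$
The interior of the exit set of [13] lies in the part $x<0$ of $E$.

**Theorem 3.1.** *Let $\varepsilon>0$.*

*i) The zone $Z$ is compact and convex, and $\mathbb R^2\setminus Z=E\cup F$.*

*ii) $H(E)\subset E$, and a forward orbit is unbounded if and only if it enters $E$. Both coordinates then tend to $-\infty$. The same holds for $H^{-1}$ and $F$. Hence $Z$ contains all bounded orbits, and an orbit that leaves $Z$ never returns.*

*iii) Let $\widetilde G$ be the inverse of $\Psi:[b,a]\to[a',b]$. Orbits enter $Z$ through the single lobe*
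$$L=Z\setminus H(Z)=\{a'<x<b,\ \widetilde G(x)<y\le\Psi(x)\},$$
*and leave it through $Z\setminus H^{-1}(Z)=J(L)$.*

Part iii) is the usual turnstile picture [12, 14]. We prove it because it is needed to identify the flux.

*Proof.* Part i) follows from the definitions and Proposition 2.1.

ii) Let $(x,y)\in E$ and $x'=P(x)-y$. If $x\le x_*$, then $x'<G(x)\le c$, because $P/2<G$ on $(a,x_*]$. Hence $\Psi(x')<x$, and $(x',x)\in E$. If $x>x_*$ and $x'\le a$, then again $\Psi(x')\le x_*<x$. For the remaining case, note that
$$P(x)/2\le x-\kappa\quad\text{for }x\ge a,\qquad\kappa=a(a-\varepsilon)/2>0.\tag{10}$$
So if $x,x'>a$, then $P(x')/2<x'<x$. This proves $H(E)\subset E$, and $H^{-1}(F)\subset F$ follows by reversibility.

By (10), an orbit $(x_n,x_{n-1})$ in $E$ reaches $x_n\le a$. From then on $\xi_n=G(x_n)-x_{n+1}>0$, so $\limsup x_n\le0$. By concavity,
$$\xi_{n+1}=\Psi(G(x_n))-\Psi(x_{n+1})\ge\Psi'(G(x_n))\,\xi_n .$$
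Since $\Psi'(0)=\lambda>1$, we get $\xi_n\to\infty$ and $x_n\to-\infty$.

Now suppose a forward orbit avoids $E$. If one of its points is outside $F$, all later points are in $Z$. Otherwise the orbit stays in $F$, where $x_{n+1}\le a$ implies $x_n<a$. If some $x_n>a$, all later terms therefore exceed $a$, and $x_n\le P(x_{n+1})/2\le x_{n+1}-\kappa$ from then on. This is impossible, since $P$ is bounded above. So $x_n\le a$ and $x_{n+1}\ge G(x_n)$ for all $n$, and the orbit is bounded.

iii) We have $J(Z)=Z$, so $H(Z)=R(Z)$. If $(x,y)\in Z$, then $G(y)\le G(\Psi(x))\le x$. If in addition $y\le c$, then $\Psi(y)\ge x$. Hence
$$L=\{(x,y)\in Z:\ y>c,\ \Psi(y)<x\}.$$
Its fibre over $x$ is nonempty exactly when $\Psi(x)>c$ and $\Psi(\Psi(x))<x$. There are three cases.

- For $0\le x\le c$ we have $x=G(\Psi(x))$. The condition says $\Psi(x)>a$, that is, $x>a'$.
- For $c<x<b$ it holds by Proposition 3.3.
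- For $x\ge b$ it fails. Indeed, if $z=\Psi(x)\in(c,b]$, then $\Psi(\Psi(z))\le z=\Psi(x)$, so $\Psi(z)\ge x$.

This gives the formula for $L$. Applying $J$ gives the last assertion. ∎

**Remark 3.1.** Since $L\subset\{x<y\}$, the set $Z\cup H(Z)$ is the region bounded by the two manifolds up to $(b,b)$. This is the resonance zone of [12]. By ii), its entry and exit lobes are $L$ and $H(J(L))$. The parameter used in [12] is $k=\varepsilon^2/4-1$.

## 4. The flux from the entry set to the exit set

The *flux* is the area $\Phi(\varepsilon)=|L|$. Put
$$M_{\rm on}=\sum v_n^{\rm on},\qquad M_{\rm off}=\sum v_n^{\rm off},\qquad S(v)=\sum\left(\tfrac\tau2v_n^2-\tfrac13v_n^3-v_nv_{n+1}\right).$$
The first two identities below are instances of the action formulas of [11].

**Proposition 4.1.** *One has $|Z|=S(v^{\rm on})$ and $\Phi=S(v^{\rm off})-S(v^{\rm on})$. Both actions and both sums $M$ are analytic in $\varepsilon$, and $dS/d\varepsilon=\varepsilon M/2$ for each orbit.*

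*Proof.* Let $A(x)=\int_0^x\Psi$. Since $\int_0^xG=xG(x)-A(G(x))$,
$$A(x)=\tfrac\tau2x^2-\tfrac13x^3-xG(x)+A(G(x)).$$
Hence $S(v[x,y])=A(x)+A(y)-xy$. Both area formulas follow, using $\int_{a'}^b\widetilde G=b^2-aa'+A(a)-A(b)$.

The functions $G$ and $\Psi$ are jointly analytic where $x<x_*$. The points $b$ and $c$ are simple zeros of $\Psi-\mathrm{id}$ and $\Psi'$, so they are analytic in $\varepsilon$. The point $a'$ is the only zero of $P\circ\Psi-2\,\mathrm{id}$ in $(0,c]$, and $\Psi(a')>\varepsilon$, so it varies continuously. This zero is simple: the derivative there is $-2$ if $a'=c$, and $\Psi'(a')(\Psi-G)'(a)<0$ otherwise. So $a'$ is analytic too.

The tails $V(t\lambda^{-n})$ decay geometrically, locally uniformly for complex parameters. Hence both orbits are analytic in $\varepsilon$ as elements of $\ell^1$. They are critical points of $S$, so $dS/d\varepsilon=\frac12\sum v_n^2$, and (3) applies. ∎

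It remains to show that $M_{\rm off}>M_{\rm on}$. On-site and off-site lattice solitons were compared in Fourier space by Jenkinson and Weinstein [10], who bounded their difference from above near the continuum limit. Here we need a sign, for all parameters.

For $j=0,1$, let $\mathcal P_j$ consist of the elements of $\mathcal C$ that have sum $1$ and are symmetric about $j/2$. For $u\in\mathcal C$ with this symmetry put
$$\tilde u(\theta)=e^{-ij\theta/2}\hat u(\theta)=\sum\alpha_k(u)\cos^k(\theta/2),\qquad\theta\in\mathbb R .$$
Write $q\preceq p$ if $\tilde q\le\tilde p$ on $[0,\pi]$. For $M>0$ define
$$T_Mp=M(M-\Delta)^{-1}N(p),\qquad N(p)=p^2+(1-\|p\|^2)\,p,$$
where $\|\cdot\|$ is the $\ell^2$ norm. This normalization is the one familiar from replicator–mutator equations.

By Proposition 3.1 and (6), $T_M$ preserves $\mathcal P_0$ and $\mathcal P_1$. A sequence $p$ is fixed by $T_M$ exactly when $Mp$ solves (2) with $\varepsilon=M\|p\|^2$.

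**Proposition 4.2.** *Let $q\in\mathcal P_1$ and $p\in\mathcal P_0\cup\mathcal P_1$. If $q\preceq p$, then $T_Mq\preceq T_Mp$.*

*Proof.* The operator $M(M-\Delta)^{-1}$ has the positive multiplier $M/(M+2-2\cos\theta)$, so it suffices to treat $N$. Put $f=\tilde p$, $g=\tilde q$, $h=(f+g)/2$, and
$$(f*g)(\theta)=\frac1{2\pi}\int_{-\pi}^\pi f(\theta-\phi)g(\phi)\,d\phi .$$
This product need not be commutative, since $g(\theta+2\pi)=-g(\theta)$. We have $\widetilde{p^2}=f*f$ and $\|p\|^2=\frac1\pi\int_0^\pi f^2$, and likewise for $q$. Therefore
$$\begin{aligned}\big(\widetilde{N(p)}-\widetilde{N(q)}\big)(\theta)={}&\Big(1-\frac{\|p\|^2+\|q\|^2}2\Big)(f-g)(\theta)+(f*g-g*f)(\theta)\\&+\frac1\pi\int_0^\pi\big[h(\theta-\phi)+h(\theta+\phi)-2h(\theta)h(\phi)\big](f-g)(\phi)\,d\phi .\end{aligned}$$
We show that all three terms are nonnegative for $\theta\in[0,\pi]$. The first is, because $\|p\|,\|q\|\le1$.

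For the second, put $\Lambda(\phi)=f(\theta-\phi)g(\phi)$. A change of variable gives
$$(f*g-g*f)(\theta)=\frac1{2\pi}\int_{-\pi}^{\theta-\pi}\big(\Lambda(\phi)-\Lambda(\phi+2\pi)\big)\,d\phi .$$
If $p\in\mathcal P_1$, the integrand vanishes. If $p\in\mathcal P_0$, it equals $2\Lambda(\phi)\ge0$, since $f\ge0$ on $\mathbb R$ and $g\ge0$ on $[-\pi,\pi]$.

For the third, write $h=\sum\alpha_k\cos^k(\theta/2)$ with $\alpha_k\ge0$ and $\sum\alpha_k=1$. For $X,Y\ge0$ we have $(X+Y)^k+(X-Y)^k\ge2X^k$. The addition formula for the cosine then gives
$$h(\theta-\phi)+h(\theta+\phi)\ge2\sum\alpha_k\cos^k(\theta/2)\cos^k(\phi/2)\ge2h(\theta)h(\phi).$$
The last step is Chebyshev's sum inequality, as both factors are nonincreasing in $k$. ∎

This comparison holds at fixed sum $M$. To pass to fixed $\varepsilon$ we need two facts about $v^{\rm off}$.

**Proposition 4.3.** *The only positive solution of (2) with $u_0=u_1\ge u_2\ge\cdots$ and $u_n\to0$ is $v^{\rm off}$.*

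*Proof.* For large $n$ the orbit lies on the local stable manifold, so $u_{n+1}=G(u_n)$. If this relation holds at $n$ and $u_n\le c$, then $u_{n-1}=\Psi(u_n)>u_n$, and it holds at $n-1$. Descending, we reach $k\ge1$ with $u_k\in(c,x_*]$ and $u_{n+1}=G(u_n)$ for all $n\ge k$.

Suppose $k\ge2$. Then $x=u_{k-1}=\Psi(u_k)\ge u_k$, so $u_k\le b\le x$. Since $u_k>c\ge G(x)$, we get $u_{k-2}=P(x)-u_k<\Psi(x)\le x$, contrary to monotonicity. Hence $k=1$ and $\Psi(u_1)=u_1$, so $u_1=b$. ∎

**Proposition 4.4.** *$M_{\rm off}'(\varepsilon)>0$ for all $\varepsilon>0$.*

*Proof.* Since $M_{\rm off}>2b>2\varepsilon$, it suffices to show that the derivative never vanishes. In this proof $v=v^{\rm off}$ and sums run over $n\ge1$. Put
$$m=\sum v_n,\qquad d_n=v_n-v_{n+1},\qquad s_n=v_n+v_{n+1},\qquad\eta=b-\varepsilon .$$

*Step 1: bounds on $\eta$.* We have $d_0=0$, and (2) gives $d_1=b\eta$. As $G(x)/x$ is increasing, $1/\lambda\le v_{n+1}/v_n\le1-\eta$. Together with (3), this yields
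$$\sum d_n^2\ge\eta^2\varepsilon m,\qquad d_n^3\le\frac{(\lambda-1)^2}{\lambda^2+\lambda+1}(v_n^3-v_{n+1}^3)=\frac\varepsilon{\varepsilon+3}(v_n^3-v_{n+1}^3).\tag{11}$$

Let $\psi(x)=x(\varepsilon-x)$, so that $\psi(v_n)=d_{n-1}-d_n$. Then
$$\sum d_n\big(\psi(v_n)+\psi(v_{n+1})\big)=\sum(d_{n-1}^2-d_n^2)=0 .$$
The left side is twice a trapezoidal sum for $\int_0^b\psi$. On the $n$th interval the integral exceeds the trapezoid by $d_n^3/6$. Hence $\sum d_n^3=6\int_0^b\psi=b^2(b-3\eta)$. By (11), $0<b-3\eta\le\varepsilon b/(\varepsilon+3)$, that is,
$$\frac\varepsilon{\varepsilon+2}\le\eta<\frac b3.\tag{12}$$

*Step 2: identities at a critical parameter.* Let $w=\partial_\varepsilon v$, and suppose $\sum w_n=0$. The operator $\mathcal L=\Delta-\varepsilon+2v$ satisfies
$$\mathcal Lw=v,\qquad\mathcal L1=2v-\varepsilon,\qquad\mathcal Lv=v^2,\qquad(\mathcal L\Delta v)_n=-d_{n-1}^2-d_n^2 .$$
All these sequences are symmetric about $1/2$, so summation by parts produces no boundary terms. We obtain
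$$\sum w_nv_n=\frac m2,\qquad\sum w_nv_n^2=\varepsilon m,\qquad\sum w_n(d_{n-1}^2+d_n^2)=\sum d_n^2.\tag{13}$$

The positive sequence $\chi_n=(G^{n-1})'(b)$ satisfies $(\mathcal L\chi)_n=0$ for $n\ge2$. Hence
$$w_n\chi_{n+1}-w_{n+1}\chi_n=\sum_{j>n}\chi_jv_j>0,$$
so $w_n/\chi_n$ is strictly decreasing. Since $\sum w_n=0$, all partial sums $W_n=w_1+\dots+w_n$ are positive.

Equation (2) gives
$$d_{n-1}+d_{n+1}=(\tau-s_n)d_n,\qquad d_{n-1}-d_{n+1}=\tfrac12\big(s_n(2\varepsilon-s_n)-d_n^2\big).$$
In particular $s_n<\tau$. Put $\omega_n=2W_nd_n/m>0$. Abel summation turns (13) into
$$\sum\omega_n=1,\qquad\sum\omega_ns_n=2\varepsilon,\qquad\sum\omega_n(\tau-s_n)\big(s_n(2\varepsilon-s_n)-d_n^2\big)=\frac4m\sum d_n^2.\tag{14}$$

*Step 3: contradiction.* The $s_n$ decrease strictly and have mean $2\varepsilon$. So $0<s_1-2\varepsilon=\eta(2-b)$, and thus $\varepsilon<b<2$.

Let $\varphi(s)=s(\tau-s)$ and $\beta=\max_{[0,2\varepsilon]}\varphi$. By (11) and (14),
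$$4\varepsilon\eta^2\le\sum\omega_n\varphi(s_n)(2\varepsilon-s_n)=\sum\omega_n\big(\beta-\varphi(s_n)\big)(s_n-2\varepsilon).$$
Terms with $s_n\le2\varepsilon$ are nonpositive. For $s>2\varepsilon$ we have $\beta-\varphi(s)\le(s-\tau/2)_+^2$, where $t_+=\max(t,0)$. Therefore
$$4\varepsilon\eta^2\le\eta(2-b)(s_1-\tau/2)_+^2 .$$
By (12), $s_1-2\varepsilon\le b(2-b)/3\le1/3$, so $s_1-\tau/2\le\frac32\varepsilon-\frac23$. Using $2-b<2-\varepsilon$ and the lower bound in (12),
$$4\le(4-\varepsilon^2)\Big(\frac32-\frac2{3\varepsilon}\Big)_+^2 .$$
For $\varepsilon\le4/3$ the right side is at most $4-\varepsilon^2<4$. For $4/3\le\varepsilon<2$ it is at most $\frac{20}9\left(\frac76\right)^2<4$. Both cases are contradictory. ∎

**Theorem 4.1.** *For every $\varepsilon>0$,*
$$\Phi'(\varepsilon)=\frac\varepsilon2\big(M_{\rm off}(\varepsilon)-M_{\rm on}(\varepsilon)\big)>0 .$$
*The flux is an increasing analytic diffeomorphism of $(0,\infty)$ onto itself.*

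*Proof.* The formula follows from Proposition 4.1. Suppose that $M:=M_{\rm on}(\varepsilon)\ge M_{\rm off}(\varepsilon)$ for some $\varepsilon$.

By (3), $p=v^{\rm on}/M\in\mathcal P_0$ is fixed by $T_M$. The equation $(\tau-2\cos\theta)\tilde p=M\,\tilde p*\tilde p$ shows that $\tilde p>0$ on $[0,\pi]$. Also $\tilde p$ is smooth and even, with $\tilde p(0)=1$. So for a sufficiently small $\varepsilon_0<\varepsilon$,
$$\tilde p(\theta)\ge\frac{\varepsilon_0}{\varepsilon_0+2-2\cos\theta},\qquad0\le\theta\le\pi .$$

Put $M_0=M_{\rm off}(\varepsilon_0)$ and $q_0=v^{\rm off}(\varepsilon_0)/M_0\in\mathcal P_1$. Then
$$(\varepsilon_0+2-2\cos\theta)\,\tilde q_0=M_0\widetilde{q_0^2}\le M_0\|q_0\|^2=\varepsilon_0,$$
so $q_0\preceq p$. Proposition 4.4 gives $M_0<M$. The multiplier $M/(M+2-2\cos\theta)$ is nondecreasing in $M$, so $q_0=T_{M_0}q_0\preceq T_Mq_0$. By Proposition 4.2, the iterates $q_j=T_M^jq_0$ satisfy
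$$q_0\preceq q_1\preceq q_2\preceq\dots\preceq p .$$

Their transforms converge, so the $q_j$ converge at each site. Since $1-\tilde q_j\le1-\tilde q_0$, their second moments about $1/2$ are bounded by that of $q_0$. Hence they converge in $\ell^1$ to a fixed point $q$ of $T_M$ with sum $1$. Like every element of $\mathcal P_1$, the limit $q$ is symmetric about $1/2$ and nonincreasing for $n\ge1$.

Thus $Mq$ solves (2) with parameter $\varepsilon'=M\|q\|^2>0$. It is positive, because a nonnegative solution with one zero vanishes identically. By Proposition 4.3, $Mq=v^{\rm off}(\varepsilon')$.

On the other hand, $0\le\tilde q\le\tilde p$ on $[0,\pi]$, and $\tilde q(\pi)=0<\tilde p(\pi)$. Parseval's identity gives $\varepsilon'<M\|p\|^2=\varepsilon$. We have found $\varepsilon'<\varepsilon$ with $M_{\rm off}(\varepsilon')=M\ge M_{\rm off}(\varepsilon)$, contrary to Proposition 4.4. Hence $\Phi'>0$.

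It remains to find the range. By (12), $b<3\varepsilon/2$, so $x_*=\Psi(c)\le\lambda c<3\lambda\varepsilon/2$. Hence $\Phi\le|Z|\le x_*^2\to0$ as $\varepsilon\to0$. Multiplying (2) by $v$ and summing gives $S(v^{\rm off})=\frac16\sum(v_n^{\rm off})^3>\varepsilon^3/3$, while $|Z|\le\int_0^\tau P=\tau^3/6$. So $\Phi\to\infty$ as $\varepsilon\to\infty$. ∎

**Corollary 4.1.** *For the family $(x,y)\mapsto(y-k+x^2,-x)$, $k>-1$, of [12], the lobe area is analytic in $k$ with positive derivative. The area of the resonance zone is analytic, increasing and strictly convex in $k$.*

*Proof.* By Remark 3.1 these areas are $\Phi$ and $|Z|+\Phi=S(v^{\rm off})$. Since $dk/d\varepsilon=\varepsilon/2$, their derivatives in $k$ are $M_{\rm off}-M_{\rm on}$ and $M_{\rm off}$. Apply Theorem 4.1 and Proposition 4.4. ∎

## 5. Conclusions

For every $\mu\ne2$, the phase plane of the Hénon map is covered by an entry set, an exit set and a convex zone. A scattered orbit spends at most one interval of time in the zone, so its time delay is defined without an arbitrary cutoff. The area that enters and leaves at each iteration increases strictly with $|\mu-2|$, from the nearly integrable regime to beyond the formation of the horseshoe.

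Our argument does not decide whether the escaping fraction $\Phi/|Z|$ is also monotone. It uses the quadratic nonlinearity through (3) and Proposition 4.4, so the corresponding question for cubic Hénon maps is not settled here.

## References

1. I. Baldomá, D. Gil-Rams, P. Martín, *Splitting of separatrices in generalized standard maps*, arXiv:2611.19842.
2. R. L. Devaney, *Homoclinic bifurcations and the area-conserving Hénon mapping*, J. Differential Equations 51 (1984).
3. R. L. Devaney, Z. Nitecki, *Shift automorphisms in the Hénon mapping*, Comm. Math. Phys. 67 (1979).
4. E. Fontich, *Transversal homoclinic points of a class of conservative diffeomorphisms*, J. Differential Equations 87 (1990).
5. V. Franceschini, L. Russo, *Stable and unstable manifolds of the Hénon mapping*, J. Stat. Phys. 25 (1981).
6. G. E. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999, Chapter 12.
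7. V. Gelfreich, N. Brännström, *Asymptotic series for the splitting of separatrices near a Hamiltonian bifurcation*, arXiv:0806.2403.
8. V. Gelfreich, D. Sauzin, *Borel summation and splitting of separatrices for the Hénon map*, Ann. Inst. Fourier 51 (2001).
9. M. Hénon, *Numerical study of quadratic area-preserving mappings*, Quart. Appl. Math. 27 (1969).
10. M. Jenkinson, M. I. Weinstein, *On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls–Nabarro barrier*, arXiv:1405.3892.
11. R. S. MacKay, J. D. Meiss, I. C. Percival, *Resonances in area-preserving maps*, Physica D 27 (1987).
12. J. D. Meiss, *Average exit time for volume-preserving maps*, Chaos 7 (1997); arXiv:math/9604236.
13. E. Petrisor, *Entry and exit sets in the dynamics of area preserving Hénon map*, arXiv:nlin/0209046.
14. D. Sterling, H. R. Dullin, J. D. Meiss, *Homoclinic bifurcations for the Hénon map*, Physica D 134 (1999); arXiv:chao-dyn/9904019.
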